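\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ot}{\otimes}

\title{Grounded partitions in all affine types and at all levels:\\ affine crystal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

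\begin{document}
\maketitle

\begin{abstract}
Dombos and Jang gave an explicit isomorphism from the affine crystal graph on grounded partitions of type $A_1^{(1)}$ at level $2$ to the asymptotic model, whose vertices are pairs of partitions. We construct such an isomorphism in every affine type, at every level and for every highest weight. It repeats a single operation, a sweep, which passes through the parts of a grounded partition and applies the combinatorial $R$-matrix at each of them. Running the sweeps backwards inverts the isomorphism, decides whether a tuple belongs to the asymptotic model, and decomposes the whole tensor product. It also finds the starting point of any vertex after restriction to a Levi subalgebra. In type $A_1^{(1)}$ we write down the bracketing rule on columns and the $q$-Yamanouchi identity at all levels, and relate them to known spinon formulas.
\end{abstract}

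\section{Introduction}

The irreducible modules of the symmetric groups in positive characteristic are labelled by partitions, and their branching graph is an affine crystal graph of level $1$. For Ariki--Koike algebras the level is arbitrary and the vertices are tuples of partitions, the Kleshchev multipartitions of Ariki and Mathas~\cite{AM}. Following Dombos and Jang~\cite{DJ}, we call this the \emph{asymptotic model}. The same graphs can be drawn on single partitions with labelled parts. These are the \emph{grounded partitions} of Dousse and Konan~\cite{DK}, which encode the Kyoto path model~\cite{KMNa,KMNb}.

Dombos and Jang found the isomorphism between the two models in type $A_1^{(1)}$ at level $2$, by cutting a Young diagram into strips. We remove the restrictions on both the type and the level. The statements require some definitions.

Fix an affine Kac--Moody algebra with index set $I\ni0$, simple roots $\alpha_i$, simple coroots $h_i$ and fundamental weights $\Lambda_i$. Weights are taken modulo the null root, and $\lambda\le\mu$ means that $\lambda(h_i)\le\mu(h_i)$ for all $i$. The crystal graph of highest weight $\Lambda$ is $B(\Lambda)$.

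\begin{definition}\label{def:bracket}
Let $x$ be a vertex of a crystal graph. Its successor and predecessor along $i$-arrows are $\tf_ix$ and $\te_ix$. Its $i$-string has $\eps_i(x)$ arrows before $x$ and $\ph_i(x)$ arrows after $x$. Put
\[
\eps(x)=\sum_i\eps_i(x)\Lambda_i,\qquad \ph(x)=\sum_i\ph_i(x)\Lambda_i,\qquad \wt(x)=\ph(x)-\eps(x).
\]
The \emph{$i$-word} of $x$ is $1^{\eps_i(x)}0^{\ph_i(x)}$. In a tensor product, concatenate the $i$-words of the factors, and read $0$ as ``('' and $1$ as ``)''. Then $\tf_i$ acts on the factor containing the leftmost unmatched $0$, and $\te_i$ on the factor containing the rightmost unmatched $1$. A \emph{starting point} is a vertex without incoming arrows.
\end{definition}

The labels of the parts lie in \emph{finite crystals}, recalled in Section~\ref{sec:crystal}. For two finite crystals there is a unique isomorphism $R\colon X\ot Y\to Y\ot X$, the \emph{combinatorial $R$-matrix}.

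\begin{definition}\label{def:coherent}
A \emph{coherent family} is a sequence of finite crystals $B_0,B_1,B_2,\dots$, with $B_0$ a single vertex, together with a symmetry $\sigma$ of the Dynkin diagram that lifts to each $B_\ell$. We require:
\begin{enumerate}[label=(C\arabic*)]
\item For $x\in B_\ell$, the level of $\eps(x)$ is at least $\ell$. For each dominant $\Lambda$ of level $\ell$, exactly one $g_\Lambda\in B_\ell$ has $\ph(g_\Lambda)=\Lambda$, and it satisfies $\eps(g_\Lambda)=\sigma\Lambda$.
\item For each dominant $\mu$ of level $m$ and each $k\ge0$, there is an injection $\iota_\mu\colon B_k\to B_{k+m}$ that sends $i$-arrows to $i$-arrows, with $\ph(\iota_\mu x)=\ph(x)+\mu$ and $\eps(\iota_\mu x)=\eps(x)+\sigma\mu$.
\end{enumerate}
\end{definition}

Condition (C1) says that $B_\ell$ is perfect of level $\ell$. The notion is due to Kang, Kashiwara and Misra~\cite{KKM}, and (C2) is the form it takes in~\cite[Section~5]{KK}.

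\begin{definition}\label{def:grounded}
Let $\Lambda$ be dominant of level $\ell\ge1$. Its $n$th \emph{ground label} is $g_{\sigma^{n-1}\Lambda}$. Let $M\colon B_\ell\ot B_\ell\to\mathbb Z$ be the function that vanishes at $g_{\sigma\Lambda}\ot g_\Lambda$, drops by $1$ along every arrow acting on the left factor, and rises by $1$ along every arrow acting on the right factor.

A \emph{grounded partition} of weight $\Lambda$ is a sequence of positive integers $\pi_1,\dots,\pi_s$ with labels $p_1,\dots,p_s\in B_\ell$, such that
\[
\pi_n-\pi_{n+1}=M(p_{n+1}\ot p_n)\qquad(1\le n\le s).
\]
Here, for $n>s$, we set $\pi_n=0$ and let $p_n$ be the $n$th ground label. The \emph{size} is $|\pi|=\sum_n\pi_n$. The \emph{$i$-type} of $\pi$ is $0^{\ph_i(p_{s+1})}$ followed by the $i$-words of $p_s,\dots,p_1$. If its leftmost unmatched $0$ comes from $p_n$, the $i$-arrow from $\pi$ adds $1$ to $\pi_n$ and replaces $p_n$ by $\tf_ip_n$. This graph is denoted by $\cP(\Lambda)$.

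For nonzero dominant weights $\mu_1,\dots,\mu_r$, the \emph{asymptotic model} $\cA(\mu_1,\dots,\mu_r)$ is the connected component of $(\emptyset,\dots,\emptyset)$ in $\cP(\mu_1)\ot\cdots\ot\cP(\mu_r)$.
\end{definition}

\begin{example}\label{ex:typeA}
In type $A_{e-1}^{(1)}$, the vertices of $B_\ell$ are the multisets of $\ell$ residues modulo $e$. An $i$-arrow replaces one copy of $i$ by $i+1$. We have $\sigma\Lambda_j=\Lambda_{j-1}$, and $\iota_{\Lambda_j}$ adjoins a copy of $j$. The vertices of $\cP(\Lambda_j)$ are the $e$-restricted partitions. When all $\mu_j$ are fundamental, the vertices of $\cA(\mu_1,\dots,\mu_r)$ are the Kleshchev multipartitions, with components listed in the order opposite to that of~\cite{DJ}.

For $e=2$, let $c_x$ be the multiset with $x$ zeros. Then $M(c_x\ot c_y)=|\ell-x-y|$, which is the difference condition of Dousse, Hardiman and Konan~\cite{DHK}.
\end{example}

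\begin{definition}\label{def:sweep}
Let $\lambda$ and $\mu$ be dominant of levels $k,m\ge1$, and let $\pi\in\cP(\lambda+\mu)$ have $s$ parts. The \emph{$\mu$-sweep} of $\pi$ starts with the \emph{carrier} $z_{s+1}=g_{\sigma^s\mu}\in B_m$ and computes
\[
R(z_{n+1}\ot p_n)=x_n\ot z_n\qquad(n=s,s-1,\dots,1).
\]
Its \emph{remainder} is the vertex of $\cP(\lambda+\sigma\mu)$ whose labels are $x_1,\dots,x_s$, followed by ground labels. Its \emph{output} is the decrease in size, labelled by $z_1$.

Apply the $\mu$-sweep to $\pi$, the $\sigma\mu$-sweep to the remainder, and so on. Let $t$ be the number of sweeps preceding the first one with output $0$. The first $t$ outputs are the parts of $\pi''\in\cP(\mu)$. Write the $n$th label of the $t$th remainder as $\iota_{\sigma^{t+n-1}\mu}(p_n')$, and let $\pi'\in\cP(\lambda)$ have labels $p_n'$. Set $\delta(\pi)=(\pi',\pi'')$.

For weights $\mu_1,\dots,\mu_r$, define $\delta$ by splitting off $\mu_r,\mu_{r-1},\dots,\mu_2$ in turn.
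\end{definition}

Our main result is the following. It includes the assertion that every step of this definition makes sense.

\begin{theorem}\label{thm:main}
Every affine type has a coherent family. For any coherent family and any nonzero dominant weights $\mu_1,\dots,\mu_r$ with sum $\Lambda$, the map
\[
\delta\colon\cP(\Lambda)\longrightarrow\cA(\mu_1,\dots,\mu_r)
\]
is a well-defined, size-preserving isomorphism of edge-coloured directed graphs. Both graphs are the affine crystal graph $B(\Lambda)$.
\end{theorem}

Such an isomorphism is unique, so for $A_1^{(1)}$ at level $2$ it is the map of~\cite{DJ}. The sweeps can also be run backwards, from any pair. We call this \emph{insertion} (Definition~\ref{def:insertion}).

\begin{theorem}\label{thm:insertion}
In every affine type, insertion sends $(\pi',\pi'')\in\cP(\lambda)\ot\cP(\mu)$ to a pair $(\pi,\rho)$ with the following properties.
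\begin{enumerate}[label=(\roman*)]
\item The starting point of the connected component of $(\pi',\pi'')$ is $(\emptyset,\rho)$.
\item The isomorphism from this component to $\cP(\lambda+\wt\rho)$ sends $(\pi',\pi'')$ to $\pi$.
\end{enumerate}
Hence insertion is a bijection onto the pairs with $\rho\in\cP(\mu)$, $\eps(\rho)\le\lambda$ and $\pi\in\cP(\lambda+\wt\rho)$, and $|\pi'|+|\pi''|=|\pi|+|\rho|$. The pair $(\pi',\pi'')$ lies in $\cA(\lambda,\mu)$ if and only if $\rho=\emptyset$, and then $\pi=\delta^{-1}(\pi',\pi'')$.
\end{theorem}

Grounded partitions at higher levels have so far been studied mainly through their generating functions: in type $A_1^{(1)}$ in~\cite{DHK}, in type $A_{e-1}^{(1)}$ by Dombos, Dousse and Jang~\cite{DDJ}, and in the classical types by Han~\cite{Han}. In type $A_{e-1}^{(1)}$, an isomorphism with the asymptotic model can be assembled from the map between paths and FLOTW multipartitions~\cite{FLOTW} and the isomorphisms of Jacon and Lecouvey~\cite{JL}. See also~\cite{AKT} for Kleshchev bipartitions and~\cite{AIM} for $e=2$. The point of Theorems~\ref{thm:main} and~\ref{thm:insertion} is that one construction covers all affine types.

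The closest earlier result outside type $A$ is the isomorphism $B(\sigma\mu)\ot B_{k+m}\cong B_k\ot B(\mu)$ of Kang and Kashiwara~\cite{KK}, to whom we owe the use of the maps $\iota_\mu$. Paths with factors of several levels appear in~\cite{HKKOTY}. Moving a carrier along a path by the $R$-matrix is the standard device of box--ball systems~\cite{FOY}.

\begin{remark}
As in~\cite{DK}, the definition of a grounded partition does not ask that the parts decrease weakly. They do in type $A$; we neither prove nor use this in general. In the nonexceptional types, $R$ is given by explicit rules~\cite{NY97,HKOT}. In the exceptional types it is a finite table for each pair of levels, and we give no closed formula for it.
\end{remark}

Section~\ref{sec:crystal} proves Theorem~\ref{thm:main} for any coherent family and describes the sweeps in type $A$. Section~\ref{sec:decomp} proves Theorem~\ref{thm:insertion} and treats restriction to Levi subalgebras. Section~\ref{sec:exc} supplies the coherent families needed in the exceptional types.

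\section{Affine crystal graphs on grounded partitions at arbitrary level}\label{sec:crystal}

In this section, we show that a sweep commutes with the arrows, and deduce that $\delta$ is an isomorphism.

\subsection{Finite crystals and paths}

A vertex is \emph{extremal} if each of its Weyl group conjugates is an end of all its strings. A crystal is \emph{simple} if the weights of its extremal vertices form one Weyl group orbit and have multiplicity one. A \emph{finite crystal} is a simple crystal that comes from a crystal base or pseudobase of a finite-dimensional module over the quantum affine algebra. Its weights have level $0$. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item For $J\subsetneq I$, the $J$-arrows of a finite crystal form the crystal of a finite-dimensional module of type $J$. In particular, if $|I|\ge3$ and $i\ne j$, then $\eps_j$ weakly decreases and $\ph_j$ weakly increases along $i$-arrows.
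\item A tensor product of finite crystals is a finite crystal, and finite crystals are connected~\cite{AK}. Any two vertices are joined by a directed path~\cite[Section~3]{KK}.
\item For finite crystals $X,Y$ there is a unique isomorphism $R\colon X\ot Y\to Y\ot X$, and there is an \emph{energy function} $H\colon X\ot Y\to\mathbb Z$~\cite[Section~4]{KMNa}; see also~\cite{OSS}. Along a $0$-arrow, $H$ drops by $1$ if the arrow acts on the left factor both before and after applying $R$, and rises by $1$ if it acts on the right factor both times. It is constant along all other arrows.
\item If $B_\ell$ satisfies (C1), the sequences $\cdots\ot p_2\ot p_1$ that eventually agree with the ground labels of $\Lambda$ form a crystal isomorphic to $B(\Lambda)$~\cite{KMNa}, \cite[Theorem~10.6.4]{HK}.
\item Every component of $B(\lambda)\ot B(\mu)$ is a highest weight crystal. The component of the pair of starting points is $B(\lambda+\mu)$~\cite{HK}.
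\end{enumerate}

In the nonexceptional types, coherent families are given in~\cite{KMNb,KKM,KK}. They consist of the Kirillov--Reshetikhin crystals $B^{1,\ell}$, or $B^{1,2\ell}$ in type $C_n^{(1)}$~\cite{FOS}, which are simple~\cite{Ok}. Until Section~\ref{sec:exc} we fix a coherent family.

\begin{lemma}\label{lem:paths}
The function $M$ exists. Taking labels identifies $\cP(\Lambda)$ with the crystal in (F4), so $\cP(\Lambda)\cong B(\Lambda)$. Separating the first $t$ parts gives an isomorphism
\begin{equation}\label{eq:cut}
\cP(\Lambda)\cong\cP(\sigma^t\Lambda)\ot B_\ell^{\ot t}.
\end{equation}
\end{lemma}
\begin{proof}
On $B_\ell\ot B_\ell$ the map $R$ is the identity. Let $\hgt$ be the linear form on weights of level $0$ with $\hgt\alpha_i=1$ for $i\ne0$. Up to a constant,
\[
M(x\ot y)=(1-\hgt\alpha_0)\,H(x\ot y)+\hgt(\wt x-\wt y)
\]
has the required behaviour. By connectedness, the lift of $\sigma$ changes $M$ by a constant, which is $0$ because the lift has finite order. So $M$ vanishes on all pairs of consecutive ground labels.

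For a sequence in (F4), put $\pi_n=\sum_{t\ge n}M(p_{t+1}\ot p_t)$. An arrow acting on $p_n$ also acts on $p_n$ within $p_{n+1}\ot p_n$ and within $p_n\ot p_{n-1}$. It therefore adds $1$ to $\pi_n$ and fixes the other parts. Thus $\pi_n$ counts the arrows that act on the $n$th factor along any directed path from the starting point. No arrow acts on $p_{n+1}$ while $p_n$ and $p_{n+1}$ are ground labels. Hence the positive parts come first, and only ground labels follow them. So the sequence defines a grounded partition, and every grounded partition arises from its own labels. Finally, \eqref{eq:cut} is the associativity of the bracketing rule.
\end{proof}

\subsection{The isomorphism $\delta$}

The first lemma shows that a factor which does not move before applying $R$ does not move afterwards.

\begin{lemma}\label{lem:frozen}
Let $X,Y,Z$ be finite crystals, let $y\in Y$, and let $\psi\colon Z\to X$ be a map. Suppose that every $i$-arrow $a\to a'$ of $Z$ gives an $i$-arrow $y\ot\psi(a)\to y\ot\psi(a')$. Then
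\[
R(y\ot\psi(a))=\psi'(a)\ot y',
\]
where $y'$ is independent of $a$ and $\psi'$ sends $i$-arrows to $i$-arrows. The same holds with the order of the factors reversed throughout.
\end{lemma}
\begin{proof}
Take a directed cycle in $Z$. Before applying $R$, all its arrows act on the factor $X$. So $H$ is monotone along the cycle, and it changes exactly at the $0$-arrows that act on $Y$ after applying $R$. Since $H$ returns to its initial value, there are no such arrows. The weight of the factor $Y$ also returns to its initial value, and the $\alpha_i$ with $i\ne0$ are linearly independent. Hence no arrow of the cycle acts on $Y$. By (F2), $Z$ is connected and each of its arrows lies on a directed cycle.
\end{proof}

From now on $\lambda$ and $\mu$ have levels $k,m\ge1$, and $\ell=k+m$.

\begin{lemma}\label{lem:ground}
We have $R(g_{\sigma\mu}\ot g_{\lambda+\mu})=g_{\lambda+\sigma\mu}\ot g_\mu$.
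\end{lemma}
\begin{proof}
For $a\in B_k$ we have $\eps(\iota_\mu a)\ge\sigma\mu=\ph(g_{\sigma\mu})$. So Lemma~\ref{lem:frozen} applies and gives $R(g_{\sigma\mu}\ot\iota_\mu a)=\psi'(a)\ot y'$. Note that $\iota_\mu g_\lambda=g_{\lambda+\mu}$. For $a=g_\lambda$ we obtain
\[
\eps(\psi'(g_\lambda))\le\eps(g_{\sigma\mu}\ot g_{\lambda+\mu})=\sigma(\lambda+\sigma\mu).
\]
By (C1), $\psi'(g_\lambda)=g_{\lambda+\sigma\mu}$. Since $B_k$ is connected, $\psi'=\iota_{\sigma\mu}$.

The crystal $B_k$ has a directed cycle. This cycle uses every colour, because any proper subset of the $\alpha_i$ is linearly independent. So for each $i$ there is $a\in B_k$ with $\ph_i(a)=1$. The $i$-arrow from $\iota_{\sigma\mu}a\ot y'$ acts on the left factor, which gives $\eps_i(y')<1+(\sigma\mu)(h_i)$. Thus $\eps(y')\le\sigma\mu$, and $y'=g_\mu$ by (C1).
\end{proof}

\begin{lemma}\label{lem:sweep}
Send $\pi$ to $\tau\ot z_1$, where $\tau$ is the remainder of its $\mu$-sweep. This map $\cP(\lambda+\mu)\to\cP(\lambda+\sigma\mu)\ot B_m$ sends $i$-arrows to $i$-arrows, and $\emptyset$ to $\emptyset\ot g_\mu$.
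\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ground}, the result is unchanged if the sweep starts at any $N\ge s$, with carrier $g_{\sigma^N\mu}$. Given an $i$-arrow, choose $N$ so that both its ends have at most $N$ parts. By~\eqref{eq:cut}, it is an arrow from $\emptyset\ot p_N\ot\cdots\ot p_1$ that acts on some $p_n$.

Replace the first factor $\emptyset\in\cP(\sigma^N(\lambda+\mu))$ by
\[
\emptyset\ot g_{\sigma^N\mu}\in\cP(\sigma^N(\lambda+\sigma\mu))\ot B_m.
\]
The unmatched letters are the same, so the arrow still acts on $p_n$. The sweep now moves $g_{\sigma^N\mu}$ to the right end by $N$ applications of $R$, each of which is an isomorphism.
\end{proof}

By (F5) and Lemma~\ref{lem:paths}, there is a unique isomorphism $\kappa\colon\cP(\lambda+\mu)\to\cA(\lambda,\mu)$. It preserves size, since every arrow adds $1$ to the size. We first compute $\kappa^{-1}$ when the second component is empty.

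\begin{lemma}\label{lem:iota}
If $\pi'\in\cP(\lambda)$ has labels $p_n'$, then $(\pi',\emptyset)$ lies in $\cA(\lambda,\mu)$, and $\kappa^{-1}(\pi',\emptyset)$ has labels $\iota_{\sigma^{n-1}\mu}(p_n')$.
\end{lemma}
\begin{proof}
Let $\iota(\pi')\in\cP(\lambda+\mu)$ have these labels, so that $\iota(\emptyset)=\emptyset$. The $i$-word of the $n$th label gains $(\sigma^n\mu)(h_i)$ letters $1$ on the left and $(\sigma^{n-1}\mu)(h_i)$ letters $0$ on the right. These cancel between consecutive labels. What remains is the $i$-type of $\pi'$ followed by $0^{\mu(h_i)}$, which is also the word of $(\pi',\emptyset)$. So both $\pi'\mapsto\iota(\pi')$ and $\pi'\mapsto(\pi',\emptyset)$ send $i$-arrows to $i$-arrows. The claim follows by induction on $|\pi'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Coherent families exist by the references above and Proposition~\ref{prop:exc}. By induction on $r$, it suffices to show that $\delta=\kappa$ for two weights $\lambda,\mu$.

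For any $t\ge0$, perform $t$ sweeps and apply $\kappa$ to the last remainder. Together with~\eqref{eq:cut}, this gives a map
\[
\cP(\lambda+\mu)\to\cP(\lambda+\sigma^t\mu)\ot B_m^{\ot t}\to\cP(\lambda)\ot\cP(\sigma^t\mu)\ot B_m^{\ot t}\cong\cP(\lambda)\ot\cP(\mu).
\]
By Lemma~\ref{lem:sweep}, it sends $i$-arrows to $i$-arrows and $\emptyset$ to $(\emptyset,\emptyset)$. Hence it equals $\kappa$.

Write $\kappa(\pi)=(\pi',\pi'')$. It follows that the $t$th sweep outputs the $t$th label of $\pi''$, and that its remainder corresponds to $\pi'$ paired with $(\pi''_{t+1},\pi''_{t+2},\dots)$. Comparing sizes, the $t$th output is $\pi''_t$. The procedure therefore stops when $t$ is the number of parts of $\pi''$. The remainder then corresponds to $(\pi',\emptyset)$, and Lemma~\ref{lem:iota} for the weight $\sigma^t\mu$ gives its labels.
\end{proof}

\subsection{Sweeps in type $A_{e-1}^{(1)}$}

For the family of Example~\ref{ex:typeA}, a sweep can be carried out directly on the Young diagram.

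\begin{proposition}\label{prop:typeA}
Let $\mu$ be fundamental, so that the carrier is a residue $z$. When it reaches a row with label $x$, let $d\ge0$ be minimal with $z+1+d\in x$. Then the row loses $d$ cells, one copy of $z+1+d$ in $x$ is replaced by $z$, and the carrier moves on as $z+1+d$.
\end{proposition}
\begin{proof}
The statement about labels is the rule of~\cite{NY97} for $R(z\ot x)=x'\ot z'$. For the loss, we use induction along arrows. For $\emptyset$, the loss and $d$ are both $0$ in every row.

Along an arrow of $\cP(\lambda+\mu)$, the pair $z\ot x$ either stays fixed or moves along an arrow. In the second case, the loss changes by $\chi=1$ if the arrow acts on $x$ and $z'$, by $\chi=-1$ if it acts on $z$ and $x'$, and by $\chi=0$ otherwise. Since $d\equiv z'-z-1\pmod e$, the number $d$ also changes by $\chi$, unless $(d,\chi)$ is $(0,-1)$ or $(e-1,1)$. If $d=0$, then $z+1\in x$ and no arrow acts on $z$. If $d=e-1$, all elements of $x$ equal $z$, and the only outgoing arrow acts on $z$. So neither exception occurs.
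\end{proof}

\begin{example}
Take $e=2$, $(\mu_1,\mu_2,\mu_3)=(\Lambda_1,\Lambda_0,\Lambda_0)$ and $\pi=(7_{011},5_{111},2_{111})$. The first three sweeps start with carriers $1,0,1$ and leave
\[
(7_{111},4_{111},1_{111}),\qquad(6_{111},3_{111},1_{011}),\qquad(5_{111},3_{011},1_{111}).
\]
The fourth removes nothing, so the last component is $(2,2,1)$. Deleting the residues $1,0,1$ from the labels leaves $(5_{11},3_{11},1_{11})$ at level $2$. Its sweeps remove $3$, $2$ and $1$ cells. Hence $\delta(\pi)=\big((2,1),(3,2,1),(2,2,1)\big)$.
\end{example}

\section{Decomposition formulas at arbitrary level}\label{sec:decomp}

In this section, we first decompose tensor products and restrictions to Levi subalgebras in all types. We then evaluate the resulting sum in type $A_1^{(1)}$.

\subsection{Insertion}

\begin{definition}\label{def:insertion}
Let $\pi'\in\cP(\lambda)$ and $\pi''\in\cP(\mu)$ have labels $p'_n$ and $p''_n$, and let $\pi''$ have $t$ parts. Put
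\[
N=|\pi'|+|\pi''|,\qquad\Xi=\lambda+\sigma^t\mu,\qquad x_n=\iota_{\sigma^{t+n-1}\mu}(p'_n),\qquad y=p''_t\ot\cdots\ot p''_1.
\]
Let $\mathbf R\colon B_m^{\ot t}\ot B_\ell^{\ot N}\to B_\ell^{\ot N}\ot B_m^{\ot t}$ be the isomorphism obtained from $tN$ applications of $R$. Compute
\[
\mathbf R^{-1}(x_N\ot\cdots\ot x_1\ot y)=z\ot p_N\ot\cdots\ot p_1,\qquad\Theta=\Xi+\sigma^{-N}\wt(z).
\]
Let $\pi\in\cP(\Theta)$ have labels $p_1,\dots,p_N$. Let $\rho\in\cP(\mu)$ have as labels the last $t$ factors, read from the right, of
\[
\mathbf R(z\ot g_{\sigma^{N-1}\Theta}\ot\cdots\ot g_{\Theta}).
\]
In both cases all further labels are ground labels. \emph{Insertion} sends $(\pi',\pi'')$ to $(\pi,\rho)$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:insertion}]
By~\eqref{eq:cut} and (F5), $\cP(\Xi)\ot B_m^{\ot t}$ is a union of components of $\cP(\lambda)\ot\cP(\mu)$. Identify it with $\cP(\sigma^N\Xi)\ot B_\ell^{\ot N}\ot B_m^{\ot t}$. By Lemma~\ref{lem:iota}, it contains $(\pi',\pi'')$ as the vertex
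\[
b=\emptyset\ot x_N\ot\cdots\ot x_1\ot y.
\]
Let $b^*$ be the starting point of its component. Then $b^*$ corresponds to a pair $(\emptyset,\rho^*)$, where $\rho^*$ has at most $t$ parts and its labels are the last $t$ factors of $b^*$. A directed path from $b^*$ to $b$ has at most $N$ arrows.

Apply $1\ot\mathbf R^{-1}$ to this path. The image $\emptyset\ot z^*\ot w_N\ot\cdots\ot w_1$ of $b^*$ is a starting point. So $\emptyset\ot z^*$ is a starting point. Write its weight, which is dominant of level $\ell$, as $\sigma^N\Theta^*$. Then (C1) forces $w_n=g_{\sigma^{n-1}\Theta^*}$, successively for $n=N,\dots,1$. In particular, $\Theta^*=\wt b^*=\lambda+\wt\rho^*$.

The vertex $\emptyset\ot z^*$ has the same unmatched letters as $\emptyset\in\cP(\sigma^N\Theta^*)$. So the arrows of our path act as they do from $\emptyset$ in $\cP(\Theta^*)$. There, at most $N$ arrows can change only the first $N$ labels. Hence $z=z^*$ and $\Theta=\Theta^*$, and $\pi$ is the end of the corresponding path in $\cP(\Theta)$. Applying $\mathbf R$ to $z\ot w_N\ot\cdots\ot w_1$ recovers $b^*$, so $\rho=\rho^*$. This proves (i) and (ii). The other statements follow from (F5), since the starting points of the tensor product are the pairs $(\emptyset,\rho)$ with $\eps(\rho)\le\lambda$.
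\end{proof}

By Lemma~\ref{lem:ground}, the condition $\rho=\emptyset$ can be read off from the carriers:
\[
(\pi',\pi'')\in\cA(\lambda,\mu)\iff z=g_{\sigma^{N+t-1}\mu}\ot\cdots\ot g_{\sigma^N\mu}.
\]
Inserting the components one after another gives a membership test for $\cA(\mu_1,\dots,\mu_r)$.

\begin{corollary}
Let $J\subsetneq I$, and erase from $\cP(\mu)$ all arrows whose colour is not in $J$. Given $\pi''\in\cP(\mu)$, put $\lambda=(|\pi''|+1)\sum_{j\notin J}\Lambda_j$. Then the grounded partition $\rho$ obtained by inserting $(\emptyset,\pi'')$ is the starting point of the component of $\pi''$.
\end{corollary}
\begin{proof}
Let $\rho^*$ be that starting point. Since $\lambda(h_j)=0$ for $j\in J$, the pairs $(\emptyset,\rho^*)$ and $(\emptyset,\pi'')$ are joined by $J$-arrows. For $j\notin J$ we have $\eps_j(\rho^*)\le|\rho^*|<\lambda(h_j)$. So $(\emptyset,\rho^*)$ is a starting point of the tensor product, and $\rho^*=\rho$.
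\end{proof}

\subsection{Decomposition formula in type $A_1^{(1)}$}

Here $1$-arrows are blue and $0$-arrows are green. In the $i$-type of $\pi$, the factor $0^{\ph_i(p_{t+1})}1^{\eps_i(p_t)}$ reduces to $M(p_{t+1}\ot p_t)$ equal letters, one for each column of height $t$. Colour the bottom cell of such a column blue if its letter for $i=1$ is $1$, and green otherwise. The blue arrow is then found by reading the bottom cells from left to right and appending $\ph_1(p_1)$ letters $0$. At level $2$ this is the rule of~\cite{DJ}. At all levels it is the rule on domain walls of Nakayashiki and Yamada~\cite[Section~1]{NY96}.

Let
\[
Y_q(n,k)=\frac{[n-k+1]_q}{[n+1]_q}\begin{bmatrix}n+k\\ n\end{bmatrix}_q
\]
be the $q$-Yamanouchi number. Fix $0\le j\le\ell$, and consider walks from $j$ to $0$ with $N$ steps $\pm1$ that stay in $[0,\ell]$. A \emph{turn} is an index $u$ such that steps $u$ and $u+1$ differ. Let $W_N(q)$ count these walks by the sum of their turns.

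\begin{proposition}\label{prop:qseries}
For $\ell\ge1$ and $0\le j\le\ell$,
\[
\frac{(q^{j+1},q^{\ell-j+1},q^{\ell+2};q^{\ell+2})_\infty}{(q;q^2)_\infty(q;q)_\infty}
=\sum_{n\ge k\ge0}\frac{q^{3k}\,W_{n+k}(q)\,Y_{q^2}(n,k)}{(q^2;q^2)_{n+k}}\,[n-k+1]_q .
\]
The terms with $n-k=L$ count the vertices on blue strings with $L$ arrows in $\cP((\ell-j)\Lambda_0+j\Lambda_1)$.
\end{proposition}
\begin{proof}
The product is the size generating function of this graph~\cite{DHK}. Regard the appended letters $0$ as columns of height $0$. Put $w_0=0$, $w_t=\ph_1(p_t)$ for odd $t$, and $w_t=\eps_1(p_t)$ for even $t>0$. Then $w_t=j$ for large $t$, and there are $|w_{t+1}-w_t|$ columns of height $t$.

Read from left to right, the columns are thus the steps of a walk from $j$ to $0$ in $[0,\ell]$. Their heights satisfy $H_1\ge\dots\ge H_N\ge0$, with $H_u>H_{u+1}$ at every turn $u$. Each walk with such heights arises from exactly one grounded partition. Modulo $2$, the $u$th letter is $H_u$ for a step down and $H_u+1$ for a step up.

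Subtract from $H_u$ the number of turns that are at least $u$. The result is an arbitrary partition $\nu$ with at most $N$ parts, and the size drops by the sum of the turns. Since the last step goes down, the $u$th letter is the parity of $\nu_u$.

Blue strings start exactly where this word $v$ is a Yamanouchi word. If $v$ has $n$ letters $0$ and $k$ letters $1$, the string has $n-k$ arrows. The smallest $\nu$ with parity word $v$ has size $\sum_{v_u\ne v_{u+1}}u$, where $v_{N+1}=0$. By~\cite[Section~3.1]{DJ}, this statistic equals $2\,\widetilde{\operatorname{maj}}(v)-k$ and has generating function $q^{3k}Y_{q^2}(n,k)$. All other $\nu$ are obtained by adding a partition into at most $n+k$ even parts.
\end{proof}

\begin{remark}
For $\ell=1$ we have $W_N(q)=q^{\binom N2}$ when $N\equiv j\pmod2$, which gives the two level $1$ identities of~\cite{DJ}. For $(\ell,j)=(2,1)$ we obtain the string functions of their level $2$ identity in a different form. As a character formula, Proposition~\ref{prop:qseries} is not new: it is a specialisation of the spinon formula of~\cite{BLS} and~\cite[Theorem~6]{NY96}. For analogues in higher rank, see Kato and Loktev~\cite{KL}.
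\end{remark}

\section{Coherent families in the exceptional types}\label{sec:exc}

In this section the type is $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$, $E_6^{(2)}$ or $D_4^{(3)}$. Perfect crystals are given at level $1$ in~\cite{BFKL} and for $E_6^{(1)},E_7^{(1)}$ in~\cite{Hi}, and coherent families for $D_4^{(3)}$ and $G_2^{(1)}$ in~\cite{KMOY,MMO}. To make Theorem~\ref{thm:main} unconditional, we include an argument for all seven types.

The node $0$ has a single neighbour, which we call $1$, and $\{0,1\}$ has type $A_2$. The weights $\Lambda_0$ and $\Lambda_1$ have levels $1$ and $2$. Put $J=I\setminus\{0,1\}$ and $\theta=-\alpha_0=\Lambda_1-2\Lambda_0$. The word \emph{classical} refers to the colours other than $0$. Let $C(j)$ be the classical crystal of highest weight $j\theta$, with highest vertex $v_j$ and lowest vertex $\bar v_j$. It is self-dual. The nonzero weights $\beta$ of $C(1)$ have multiplicity one, and $|\beta(h_0)|\le1$ unless $\beta=\pm\theta$. We use three known results.

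\begin{enumerate}[label=(E\arabic*)]
\item The Kirillov--Reshetikhin module $W^{1,\ell}$ has a crystal pseudobase~\cite{KMNb,BS}. Its crystal $B_\ell$ is classically $C(0)\sqcup\dots\sqcup C(\ell)$~\cite{Ch,He}, and satisfies (F1).
\item For $j\ne0$, let $m_j$ be the level of $\Lambda_j$. There is a finite crystal $Y_j$ with a vertex $y_j$ such that $\ph(y_j)=\Lambda_j$ and $\eps(y_j)=m_j\Lambda_0$. All its other vertices have smaller weight in the classical dominance order~\cite[Theorem~5.17]{Ka}.
\item In a crystal of type $A_2$, applying $\te_0,\te_1,\te_0$ in turn, each as often as possible, leads from any $x$ to a starting point. If they are applied $a,b,c$ times, then $\eps_1(x)=\max(c,b-a)$. The same holds with the colours exchanged~\cite{Li}.
\end{enumerate}

\begin{lemma}\label{lem:string}
The crystal $B_\ell$ has the $0$-string $\bar v_\ell\to\dots\to\bar v_1\to v_0\to v_1\to\dots\to v_\ell$. On $C(j)$ we have $\eps_0,\ph_0\ge\ell-j$. Moreover, $B_\ell$ is a finite crystal.
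\end{lemma}
\begin{proof}
By weights, a $0$-string with $2\ell$ arrows runs from $\bar v_\ell$ to $v_\ell$. Along it, $\eps_i=\ph_i=0$ for $i\in J$. By (E3), $\eps_1=\max(c,b-\eps_0)$ with $b,c$ constant, and the two ends give $c=0$ and $b=\ell$. So the vertices with $\eps_0\ge\ell$ are classically highest, and those with $\eps_0\le\ell$ are classically lowest. Their weights identify them. The inequalities follow from (F1), as $\eps_0(\bar v_j)=\ph_0(v_j)=\ell-j$. An extremal vertex is conjugate to some $v_j$, which must be an end of its $0$-string. Hence $j=\ell$, and $B_\ell$ is simple.
\end{proof}

\begin{lemma}\label{lem:perfect}
Condition (C1) holds with $\sigma=\mathrm{id}$. If $\Xi$ has level $\ell+1$, then at most one $x\in B_\ell$ of any given nonzero weight has $\eps(x)\le\Xi$.
\end{lemma}
\begin{proof}
Let $\ell\ge1$, and fix a level $m$. For a finite crystal $X$, define a matrix indexed by the dominant weights of level $m$ by
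\[
A_X(\lambda,\mu)=\#\{x\in X:\ \eps(x)\le\lambda,\ \lambda+\wt x=\mu\}.
\]
The bracketing rule gives $A_{X\ot Y}=A_XA_Y$, so these matrices commute by (F3). Let $\mathbf e$ be the unit row vector at $m\Lambda_0$. For $Y=\bigotimes_{j\ne0}Y_j^{\ot\mu(h_j)}$, the vector $\mathbf eA_Y$ has entry $1$ at $\mu$, and its other nonzero entries lie at smaller weights. So these vectors form a basis. Since $\mathbf eA_YA_X=\mathbf eA_XA_Y$, the matrix $A_X$ is determined linearly by $\mathbf eA_X$.

By Lemma~\ref{lem:string}, the vertices of $B_\ell$ with $\eps\le m\Lambda_0$ are the $v_j$ with $\ell+j\le m$. For $m<\ell$ there are none, so $A_{B_\ell}=0$. Hence every $\eps(x)$ has level at least $\ell$. For $m=\ell$ there is only $v_0$, so $A_{B_\ell}$ is the identity. This proves (C1). For $m=\ell+1$ they are $v_0$ and $v_1$, so $A_{B_\ell}=A_{B_1}$. The off-diagonal entries of $A_{B_1}$ are at most $1$.
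\end{proof}

For $\ell=k+m$, let $T_{\ell,k}$ be the subgraph of $B_\ell$ induced on $C(0)\sqcup\dots\sqcup C(k)$.

\begin{lemma}\label{lem:trunc}
\begin{enumerate}[label=(\roman*)]
\item The map $R\colon B_m\ot B_\ell\to B_\ell\ot B_m$ sends $v_0\ot v_j$ to $v_j\ot v_0$ if $j\le k$, and to $v_k\ot v_{j-k}$ if $j\ge k$.
\item Passing from $B_\ell$ to $T_{\ell,k}$ lowers $\eps_0$ and $\ph_0$ by exactly $m$.
\item The $\{0,1\}$-arrows of $T_{\ell,k}$ form a crystal of type $A_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By weights, $R(\bar v_m\ot\bar v_\ell)=\bar v_\ell\ot\bar v_m$. Applying $\tf_0^m$ gives $R(v_0\ot\bar v_\ell)=\bar v_k\ot\bar v_m$. Passing to classically highest vertices gives $R(v_0\ot v_\ell)=v_k\ot v_m$. Now apply $\te_0^{\ell-j}$.

(ii) By (i), the right factor of $R(v_0\ot x)$ is $v_0$ if and only if $x\in T_{\ell,k}$, and then $R(v_0\ot x)=x\ot v_0$. Let $x\in T_{\ell,k}$. In $B_\ell$ we have $\eps_0(x),\ph_0(x)\ge m$ by Lemma~\ref{lem:string}. If $\eps_0(x)>m$, applying $\te_0$ gives $R(v_0\ot\te_0x)=\te_0x\ot v_0$, so $\te_0x\in T_{\ell,k}$. If $\eps_0(x)=m$, the same inequality shows that $\te_0x\notin T_{\ell,k}$. The argument for $\tf_0$ is identical.

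(iii) In this part, $B(\nu)$ denotes a crystal of type $A_2$. Let $b$ be the starting point of $B(m\Lambda_0)$. By (ii), the map $x\mapsto b\ot x$ from $T_{\ell,k}$ to $B(m\Lambda_0)\ot B_\ell$ commutes with $\te_0,\te_1$, preserves $\ph_1$ and raises $\ph_0$ by $m$. So every vertex descends from a $\{0,1\}$-starting point $x$. If $x$ has weight $\nu$, the component of $b\ot x$ is $B(\nu+m\Lambda_0)$. The descendants of $x$ correspond to the vertices reached when $0$-arrows are followed only out of vertices with $\ph_0>m$. Inside $B(\nu)\ot B(m\Lambda_0)$, these vertices form $B(\nu)\ot b$, which is stable under $\te_0,\te_1$. Hence the component of $x$ is $B(\nu)$.
\end{proof}

\begin{lemma}\label{lem:unique}
The classical isomorphism $T_{\ell,k}\cong B_k$ also identifies the $0$-arrows.
\end{lemma}
\begin{proof}
As $B_k=T_{k,k}$, we must show that the $0$-arrows of $T_{\ell,k}$ do not depend on $\ell$. We use induction on $k$; the case $k=0$ is trivial. For $k=1$, all strings except $\bar v_1\to v_0\to v_1$ have at most one arrow, and these arrows are determined by weights. Let $k\ge2$, and call a $0$-string \emph{long} if it has at least two arrows.

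\emph{Long strings.} Let $x\in T_{\ell,k}$. By Lemma~\ref{lem:trunc}(i) for $B_{m+1}\ot B_\ell$,
\[
R(v_0\ot x)=x'\ot y,\qquad x'\in T_{\ell,k-1},\quad y\in T_{m+1,1}.
\]
The injection $x\mapsto x'\ot y$ is a morphism of classical crystals that does not depend on $\ell$. Write $[\,\cdot\,]$ for $0$-words in the truncated graphs. By Lemma~\ref{lem:trunc}(ii), the words of the two sides reduce to
\[
1^{m+1}\,0\,[x]\,0^m\qquad\text{and}\qquad 1^{m+1}\,[x']\,0\,[y]\,0^m.
\]
So $\eps_0(x)\ge2$ in $T_{\ell,k}$ if and only if $[x']\,0\,[y]$ has an unmatched $1$. In that case, the image of $\te_0x$ is obtained by applying $\te_0$ at the rightmost such letter. By induction, none of this depends on $\ell$.

The crystals with all arrows reversed have $R$-matrices, satisfy (F1) and have the same classical decomposition. So the same argument determines $\tf_0$ at the vertices with $\ph_0\ge2$. Together, these cases cover all arrows of long strings. Off the long strings, $\eps_0$ and $\ph_0$ are determined by the weight.

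\emph{Strings with one arrow.} Let $\te_0$ and $\te_0'$ be the operators of $B_k$ and $T_{\ell,k}$, and suppose that $(\eps_0(x),\ph_0(x))=(1,0)$. Both operators commute with the $J$-arrows, so we may assume that $\eps_i(x)=0$ for $i\in J$. Put $t=\eps_1(x)$.

First let $t\ge2$. By (F1) and weights, $\te_1^tx$ has $(\eps_0,\ph_0)=(t+1,0)$. By (E3), the $\{0,1\}$-starting point above $x$ is $v=\te_1^c\te_0^{t+1}\te_1^tx$, with $c$ maximal. Raising $x$ in the other order and comparing weights gives
\[
\te_0x=\tf_1^{\,t+c}\tf_0^{\,t}v.
\]
By Lemma~\ref{lem:trunc}(iii), the same formulas hold in $T_{\ell,k}$. Their right-hand sides use only $0$-arrows of long strings, so $\te_0'x=\te_0x$.

Now let $t\le1$, and put $x_1=\tf_0\te_0'x$. This vertex has the same weight as $x$, and the same $\eps_i$ for $i\ne1$. If $\eps_1(x_1)\ge2$, the first case gives $\te_0'x_1=\te_0x_1=\te_0'x$, so $x_1=x$. Otherwise $\eps(x)$ and $\eps(x_1)$ are both at most $(k-1)\Lambda_0+\Lambda_1$, and $x_1=x$ by Lemma~\ref{lem:perfect}. In both cases $\te_0x=\te_0'x$.
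\end{proof}

\begin{proposition}\label{prop:exc}
The crystals $B_\ell$ form a coherent family with $\sigma=\mathrm{id}$.
\end{proposition}
\begin{proof}
It remains to prove (C2). By composition we may take $\mu=\Lambda_j$, and by (C1) we may take $k\ge1$. For $j=0$, use the inclusion $B_k\cong T_{k+1,k}\subset B_{k+1}$.

Let $j\ne0$ and $\ell=k+m_j$, and identify $B_k$ with $T_{\ell,k}$. Below, $\ph(x)$ is computed in $B_k$. By Lemma~\ref{lem:trunc}(ii), every arrow of $B_k$ acts on the left factor of $x\ot y_j\in B_\ell\ot Y_j$, and $\ph(x\ot y_j)=\ph(x)+\Lambda_j$. Lemma~\ref{lem:frozen} gives
\[
R(x\ot y_j)=y'\ot\iota(x),
\]
where $y'$ is fixed and $\iota$ is an injection sending $i$-arrows to $i$-arrows. For $x=g_\lambda$ we get $\ph(\iota x)\le\lambda+\Lambda_j$, so $\iota(g_\lambda)=g_{\lambda+\Lambda_j}$. Comparing weights gives $y'=y_j$. Hence $\iota$ preserves weights.

Let $S$ be the set of $x$ with $\eps_j(\iota x)=0$. For $x\in S$, the operator $\tf_j$ acts on the left factor of $y_j\ot\iota(x)$, so no $j$-arrow of $B_k$ starts at $x$. By (F1), arrows of the other colours do not leave $S$. As $g_\lambda\notin S$, the set $S$ is empty by (F2). Therefore
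\[
\ph(\iota x)=\ph(y_j\ot\iota x)=\ph(x)+\Lambda_j.
\]
The formula for $\eps$ follows because $\iota$ preserves weights. So $\iota_{\Lambda_j}=\iota$ satisfies (C2).
\end{proof}

\end{document}
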